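# One test suffices: deadlock detection without fresh actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek, Luttik and Trčka proved that branching bisimilarity with explicit divergence is the coarsest congruence for interleaving that preserves CTL without the next-state operator. Their theorem assumes that a fresh action is always available. We remove this assumption for every nonempty alphabet and for transition systems of arbitrary cardinality. One fixed parallel component separates all inequivalent processes. It needs two states if there are at least two visible actions, and three if there is only one. Both numbers are optimal. In contrast, the linear-time version of their theorem becomes false over every finite alphabet.

## 1. Introduction

Let Σ be a set of visible actions, τ the internal action, and ‖ the interleaving merge. We compare two equivalences on labelled transition systems (LTSs).

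- *Divergence-sensitive branching bisimilarity*, written ≈, is the equivalence induced by $\mathsf{CTL}_{-X}$ and by $\mathsf{CTL}^*_{-X}$ [2, 5]. It identifies the deadlock 0 with the livelock Δ, whose only transition is a τ-loop. It is not a congruence for ‖.
- *Branching bisimilarity with explicit divergence* [6], written ≃, distinguishes 0 from Δ. It is a congruence for ‖, and it is induced by the logic $\mathsf{CTL}^*_\infty$ of [5].

### Previous results

The central theorem of van Glabbeek, Luttik and Trčka [5, §5] identifies ≃ as the coarsest congruence for ‖ contained in ≈. Their proof establishes the following implication:

> If the action $a$ occurs on no path from $p$ or $q$, then $p\|a.0\approx q\|a.0$ implies $p\simeq q$.

As a footnote in [5] points out, this only shows that ≃ is coarsest among congruences satisfying the *Fresh Atom Principle*, which allows the LTS and its alphabet to be enlarged. The implication is false without freshness:

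$$(a.0+a.\Delta)\,\|\,a.0\ \approx\ a.\Delta\,\|\,a.0,\qquad\text{but}\qquad a.0+a.\Delta\not\simeq a.\Delta .$$

Luttik's survey [8] quotes the theorem from [5], and I know of no proof that avoids the assumption. Van Glabbeek [3] removed an analogous assumption for a different problem, weak bisimilarity under choice.

The problem is related to cancellation laws for ‖. These are known for finite processes modulo strong bisimilarity [9] and modulo branching bisimilarity [1, 7]. They do not apply here, because $p$ and $q$ are unrestricted and ≈ is not a congruence.

### New results

For visible actions $a\ne b$, define processes $U$ and $B$ by

$$U\xrightarrow{a}V,\quad V\xrightarrow{a}U,\quad U\xrightarrow{a}0,
\qquad\qquad B\xrightarrow{a}B',\quad B'\xrightarrow{b}B .$$

Call a process $t$ a *universal test* if, for all processes $p,q$ over Σ,

$$p\simeq q\iff p\|t\approx q\|t .$$

Here $p$ and $q$ may have any cardinality and may use every action, including those of $t$. The implication from left to right always holds.

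**Theorem 1.** If $a\in\Sigma$, then $U$ is a universal test. If $a,b\in\Sigma$, then so is $B$.

**Corollary 2.**

1. On every LTS with merge that contains $U$ or $B$, the relation ≃ is the coarsest congruence for ‖ contained in ≈. In particular, this holds for the finite-state processes, and for all processes, over any fixed nonempty alphabet.
2. Processes $p,q$ satisfy the same $\mathsf{CTL}^*_\infty$ formulas iff $p\|U$ and $q\|U$ satisfy the same $\mathsf{CTL}_{-X}$ formulas.
3. On an LTS with merge that contains $B$, a congruence for ‖ is contained in ≃ as soon as it preserves $\mathsf{CTL}_{-X}$ on *deadlock-free* processes.

The logics are interpreted as in [5], with infinite conjunctions for infinite systems. The corollary follows directly from Theorem 1 and the logical characterisations above. For part 3, note that $p\|B$ is always deadlock-free. Part 3 shows that, with two actions, the distinctions made by ≃ are forced however CTL is extended to deadlock states.

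**Theorem 3 (optimality).**

1. The least number of states of a universal test is 2 if $|\Sigma|\ge2$, and 3 if $|\Sigma|=1$. There is no universal test if $\Sigma=\emptyset$.
2. Every finite acyclic τ-free test fails on some pair of finite-state processes. If Σ is countable and nonempty, all such tests fail on one common pair of countable processes.

The fresh action cannot be removed from the linear-time theorem of [5, §9].

**Theorem 4.** On the processes over Σ, trace equivalence with explicit divergence is the coarsest congruence for ‖ contained in divergence-sensitive trace equivalence if and only if Σ is infinite.

## 2. Preliminaries

A *process* is a state of an LTS together with everything reachable from it. We write $xy$ for $x\|y$. Its transitions are $xy\xrightarrow{c}x'y$ for $x\xrightarrow{c}x'$, and $xy\xrightarrow{c}xy'$ for $y\xrightarrow{c}y'$. An *LTS with merge* has a binary operation on its states obeying this rule. Up to strong bisimilarity, the merge is determined by this rule, is associative and commutative, and has unit 0.

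Write $x\Rightarrow y$ if there is a possibly empty τ-path from $x$ to $y$. For an equivalence $E$, write $x\Rightarrow_E y$ if there is such a path inside one $E$-class.

A state $x$ has the *$E$-exit* $(c,C)$ if $x\Rightarrow_E y\xrightarrow{c}z$ with $z$ in the class $C$, where $c$ is visible or $x\notin C$. It is *$E$-divergent* if it has an infinite τ-path inside its class. The equivalence $E$ is

- *consistent* if related states have the same exits;
- *exact* if it is consistent and related states agree on $E$-divergence;
- *fully consistent* if it is consistent and related states agree on having a maximal path that consists of τ-steps inside their class.

A path is maximal if it is infinite or ends in a deadlock. We have $p\simeq q$ iff some exact equivalence relates $p$ and $q$, and $p\approx q$ iff some fully consistent one does. By the lemmas of [5, §3], these agree with the definitions used there.

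The *$E$-coloured trace* of a path is obtained by replacing states by their classes and contracting τ-steps inside a class. We use the following facts from [5, §§3, 5] and [4].

**(F1)** Let $E$ be consistent and $x\mathrel{E}y$. Every finite path from $x$ is matched by a finite path from $y$ with the same coloured trace. If $E$ is exact, infinite paths are likewise matched by infinite paths.

**(F2)** The relation ≃ is itself an exact equivalence. It contains strong bisimilarity and is a congruence for ‖.

**(F3)** The relation ≈ is an equivalence containing ≃. The two coincide on deadlock-free processes.

Both equivalences depend only on the reachable parts of the states compared.

## 3. Two lemmas and the test B

Call an equivalence *τ-exact* if it is exact after all visible transitions are deleted.

**Lemma 5.** Let $R$ be the equivalence generated by a family of τ-exact equivalences $E_i$. Suppose that whenever $p\mathrel{E_i}q$ and $p\xrightarrow{c}p'$ with $c$ visible, there are $r,q'$ such that

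$$q\Rightarrow_R r\xrightarrow{c}q'\quad\text{and}\quad q'\mathrel{R}p'. \tag{M}$$

Then $R$ is exact, and hence contained in ≃.

*Proof.* Let $p\mathrel{E_i}q$. By (F1), each τ-path from $p$ is matched by a τ-path from $q$ with the same $E_i$-coloured trace, finite paths by finite ones and infinite paths by infinite ones. Since $E_i\subseteq R$, the $R$-coloured traces also agree. So $R$-divergence and $R$-exits labelled τ transfer from $p$ to $q$.

Suppose $p\Rightarrow_R p_1\xrightarrow{c}p'$ with $c$ visible. The same matching gives $q\Rightarrow_R q_1$ with $p_1\mathrel{E_i}q_1$. Applying (M) to $p_1,q_1$ transfers this exit too. The result follows by symmetry and induction along chains of generating pairs. ∎

Let $T$ be a τ-free LTS, and let ≡ be a consistent equivalence on an LTS containing the merges $xv$, for $x$ in a given LTS and $v\in T$. Define

$$x\equiv^v y\iff xv\equiv yv .$$

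The τ-steps of $xv$ are exactly those of $x$. Consequently:

**(T)** For fixed $v$, if ≡-related states of the form $xv$ agree on ≡-divergence, then $\equiv^v$ is τ-exact.

Without freshness, a move of $p$ may be answered by a move of the test. When this happens, we play that test move on the other side and repeat. This idea adapts the cancellation argument for finite processes of Milner and Moller [9].

**Lemma 6.** Suppose $p\equiv^{v_0}q$ and $p\xrightarrow{c}p'$ with $c$ visible. There is a finite or infinite path $v_0\xrightarrow{c}v_1\xrightarrow{c}\cdots$ in $T$, and there are states $q_{-1}=q,q_0,q_1,\dots$, such that for each index $i$ of the path:

1. $q_{i-1}\Rightarrow q_i$ inside one $\equiv^{v_i}$-class;
2. if $i$ is not the last index, then $p'v_i\equiv q_iv_{i+1}$;
3. if $i$ is the last index, then $q_i\xrightarrow{c}q'$ for some $q'\equiv^{v_i}p'$.

*Proof.* At stage $i$, the state $q_{i-1}v_i$ is equivalent to a state with a $c$-step to $p'v_i$. That state is $pv_0$ if $i=0$, and $p'v_{i-1}$ otherwise.

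By consistency, $q_{i-1}v_i$ has a τ-path inside its class followed by a $c$-step into the class of $p'v_i$. As $T$ is τ-free, the τ-path ends in a state $q_iv_i$. If the $c$-step is made by $q_i$, stop. Otherwise it is a step $v_i\xrightarrow{c}v_{i+1}$, and we continue. ∎

**Proposition 7 (cancellation).** Let $T$ be τ-free, with no infinite path whose labels are all equal. For all processes $p,q$ and all $v\in T$, $pv\simeq qv$ implies $p\simeq q$.

*Proof.* Let $R$ be generated by the relations $\simeq^v$ for $v\in T$. They are τ-exact by (T). The path in Lemma 6 must be finite, so items 1 and 3 give (M). Apply Lemma 5. ∎

**Proof of Theorem 1 for B.** The processes $pB$ and $qB$ are deadlock-free. Hence $pB\approx qB$ implies $pB\simeq qB$, and Proposition 7 gives $p\simeq q$. ∎

## 4. The one-letter test U

Two further difficulties arise for $U$. The path in Lemma 6 may be infinite. It may also reach 0, after which the test no longer separates deadlock from livelock. We handle both by working with any number of copies of the test.

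Let $W$ be the free commutative monoid of words $U^iV^j$, regarded as merges. Its unit is 0, and $\#w$ denotes the number of factors of $w$. The transitions of $W$ are all labelled $a$ and are of three kinds:

- *up*, replacing a factor $U$ by $V$;
- *down*, replacing a factor $V$ by $U$;
- *stop*, deleting a factor $U$.

Let $S$ be an LTS containing the processes to be compared. We work in the product $X=S\times W$, identifying $s$ with $(s,0)$. It is closed under merging with words, by $(s,w')w=(s,w'w)$.

### 4.1 Two additive invariants

A state is *silent* if no path from it contains a visible step. The *norm* $|x|$ is the least number of visible steps on a path from $x$ to a silent state. If there is no such path, then $|x|=\infty$ and $x$ is *unnormed*.

Let $x$ be normed. A path from $x$ to $y$ with $m$ visible steps satisfies $|x|\le m+|y|$. Call it *tight* if equality holds. Call a normed state a *peak* if no state reachable from it has larger norm. Put

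$$h(x)=\max\{|y| : y\text{ is a peak reached from }x\text{ by a tight path}\}.$$

Silent states are peaks, so the set is nonempty and $0\le h(x)\le|x|$. Define the *level* $\ell(x)$ and the pair $\nu(x)$ by

$$\ell(x)=|x|-\tfrac12h(x),\qquad \nu(x)=(|x|,\ell(x)).$$

For unnormed $x$, put $\ell(x)=\infty$. Levels are nonnegative, and silent states have level 0.

**Lemma 8.** Norm and level are preserved by every consistent equivalence, unaffected by adding τ-loops, and additive under merge.

*Proof.* By (F1), related states reach related states with the same numbers of visible steps. This shows in turn that silence, norm, being a peak, and $h$ are preserved. None of these notions depends on τ-loops.

A merge is silent iff both components are, so the norm is additive. For normed components, it follows that a path of the merge is tight iff both its projections are, and that a merge is a peak iff both components are. Thus $h$ and $\ell$ are additive. If a component is unnormed, so is the merge. ∎

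We have $|U|=1$ and $|V|=2$. The state $V$ is a peak and $U$ is not, so $h(U)=0$ and $h(V)=2$. Hence $\nu(U)=(1,1)$, $\nu(V)=(2,1)$ and $\ell(w)=\#w$. The three kinds of step therefore change ν by different amounts:

$$\text{up: }(1,0),\qquad\text{down: }(-1,0),\qquad\text{stop: }(-1,-1). \tag{1}$$

### 4.2 A graded substitute for congruence

For an integer $k\ge0$, let $X_k$ be $X$ with a τ-loop added at every state of level less than $k$. Let $\simeq_k$ be ≃ computed in $X_k$.

Adding τ-loops changes no exits, so $\simeq_k$ is consistent on $X$. Each class of a consistent equivalence $E$ lies within one level. Therefore:

**(L)** A consistent $E$ is exact on $X_k$ iff related states of level at least $k$ agree on $E$-divergence in $X$.

**Lemma 9.**

1. ${\simeq_k}\subseteq{\simeq_{k+1}}$ and ${\approx}\subseteq{\simeq_1}$.
2. If $x\simeq_k y$, then $xw\simeq_{k+\#w}yw$.
3. On unnormed states, $\simeq_k$ equals ≃.

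*Proof.* (1) The first inclusion follows from (L). For the second, let $E$ be fully consistent. A class of level at least 1 contains no deadlock, so every maximal path inside it is infinite. Its states thus agree on $E$-divergence, and (L) applies.

(2) Let $W'$ consist of the words with at most $\#w$ factors. By (F2), $(x,w)\simeq(y,w)$ in the product $X_k\times W'$. Add τ-loops at all pairs of level less than $k+\#w$. These pairs form a union of ≃-classes, so the same equivalence remains exact.

The loops inherited from those added in $X_k$ all lie at such pairs. Hence $(x',w')\mapsto x'w'$ is a strong bisimulation from the resulting LTS to $X_{k+\#w}$. The assertion follows.

(3) Every state reachable from an unnormed state is unnormed, and so receives no loop. ∎

Define

$$x\mathrel{R_k}y\iff xw\simeq_{k+\#w}yw\ \text{ for some }w\in W .$$

By Lemma 9(2), a witness $w$ can be replaced by any multiple of it. Hence each $R_k$ is an equivalence. Put $R=R_0$. Lemma 9(1) and the definition give

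$$R\subseteq R_1,\qquad\qquad xU\mathrel{R_1}yU\ \text{ implies }\ x\mathrel{R}y. \tag{2}$$

For unnormed $x,y$, the relation $x\mathrel{R}y$ just says that $xw\simeq yw$ for some $w$. Thus

$$x\mathrel{R}y\iff xw\mathrel{R}yw\qquad(x,y\text{ unnormed},\ w\in W). \tag{3}$$

Finally, write $x\mathrel{E_w}y$ for $xw\simeq_{\#w}yw$, so that $R=\bigcup_wE_w$. Every state $xw$ has level at least $\#w$. By (L) and (T), each $E_w$ is τ-exact.

### 4.3 The main argument

**Proposition 10.** $R$ is contained in ≃.

This completes the proof of Theorem 1. Indeed, $pU\approx qU$ implies $pU\simeq_1qU$ by Lemma 9(1), and hence $p\mathrel{R}q$.

*Proof.* Let $p\mathrel{E_w}q$, put $n=\#w$, and let $p\xrightarrow{c}p'$ with $c$ visible. By Lemma 5, it suffices to prove (M).

Apply Lemma 6 to $\simeq_n$, starting from $w_0=w$. We obtain a path $w_0,w_1,\dots$ and states $q_i$. For each index $i$ other than the last,

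$$p'w_i\simeq_n q_iw_{i+1}. \tag{4}$$

If the path has at least one step, then $c=a$.

**Case 1: $p$ is unnormed.** Then $q$, $p'$ and all $q_i$ are unnormed, so we may replace $\simeq_n$ by ≃. Lemma 6(1) gives $q\Rightarrow_Rq_i$ for all $i$. If the path is finite, Lemma 6(3) gives (M).

Suppose the path is infinite. It has at most $n$ stop steps, and it cannot eventually consist only of up steps or only of down steps. So both up and down steps occur. Cancelling the unchanged factors in (4), by (3), gives

$$p'U\mathrel{R}qV\qquad\text{and}\qquad p'V\mathrel{R}qU. \tag{5}$$

Choose a down step $w_i\to w_{i+1}$, and put $m=|w_{i+1}|=|w_i|-1$. The state $q_iw_{i+1}$ reaches $q_i$ in $m$ visible steps. By (4) and (F1), $p'w_i$ reaches a state equivalent to $q_i$ with $m$ visible steps. The word $w_i$ cannot become 0 in so few steps. Therefore $q_i\simeq yZ$ for some $y\in X$ and $Z\in\{U,V\}$.

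Let $\bar Z$ be the other member of $\{U,V\}$. Matching the step $yZ\xrightarrow{a}y\bar Z$ gives $q_i\Rightarrow_R r\xrightarrow{a}q'$ with $q'\simeq y\bar Z$. By (F2), (3) and (5),

$$q'Z\ \simeq\ yZ\bar Z\ \simeq\ q_i\bar Z\ \mathrel{R}\ q\bar Z\ \mathrel{R}\ p'Z .$$

So $q'\mathrel{R}p'$ by (3), and (M) holds.

**Case 2: $p$ is normed.** By Lemma 8, $\nu(p)=\nu(q)=\nu(q_i)$ for all $i$. If the path has a step, then (4) shows that $p'$ is normed and that every step satisfies

$$\nu(w_{i+1})-\nu(w_i)=\nu(p')-\nu(p).$$

By (1), all steps are of the same kind. If there is no stop step, the path is finite and $\#w_i=n$ throughout. The relations in Lemma 6 are then the $E_{w_i}\subseteq R$, and (M) follows.

It remains to treat the case where the first step is a stop. Then $w=Uw_1$, and (4) reads $p'Uw_1\simeq_nq_0w_1$ with $n=1+\#w_1$. Since $q_0\mathrel{R}q$, we have

$$p'U\mathrel{R_1}q,\qquad\qquad\nu(p')=\nu(p)-\nu(U). \tag{6}$$

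We will find a different answer to $p\xrightarrow{a}p'$ by moving the test to $V^n$, which has no stop step.

Call a state $z$ *divisible* if $z\simeq_n xU$ for some $x\in X$. Divisibility is preserved by $\simeq_n$. It is also preserved along τ-paths, by (F1) and because $U$ has no τ-steps.

**Claim A.** *Let $s$ be normed, $z\simeq_n sV^n$, and $z\xrightarrow{a}z'$ with $\nu(z')=\nu(z)-\nu(U)$. Then $s\Rightarrow_R s_1\xrightarrow{a}s'$ for some $s_1,s'$ with $z'\simeq_n s'V^n$.*

By consistency, the step is matched by a τ-path from $sV^n$ to some $s_1V^n$ inside one $\simeq_n$-class, followed by an $a$-step that lowers the level by 1. Steps of $V^n$ preserve the level, so the $a$-step is made by $s_1$. The τ-path of $s$ stays in one $E_{V^n}$-class. This proves the claim.

**Claim B.** *Let $r,s$ be normed with $r\mathrel{E_w}s$. Then $rV^n$ is divisible, or there is $s^*$ with $s\Rightarrow_Rs^*$ and $rV^n\simeq_ns^*V^n$.*

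Let $w$ have $j$ factors $U$, and let $w=u_0\to\cdots\to u_j=V^n$ be the path of $j$ up steps. Match $ru_0\to\cdots\to ru_j$ step by step from $sw$, keeping track of the components descending from $s$ and from $w$. Each answer is a τ-path inside one $\simeq_n$-class followed by one $a$-step. We arrive at $rV^n\simeq_ns^*w^*$.

If $w^*$ contains $U$, then $rV^n$ is divisible. Otherwise, each of the $j$ answering $a$-steps must have lowered the number of factors $U$ in the second component. Each also raised the norm, so each was an up step. Thus the second component ran through $u_0,\dots,u_j$. The first component made only τ-steps, each inside a class of some $E_{u_i}$. This proves the claim.

Apply Claim B to $(r,s)=(p,q)$. Suppose the second alternative holds, so that $q\Rightarrow_Rq^*$ and $pV^n\simeq_nq^*V^n$. By (6), Claim A applies to $pV^n\xrightarrow{a}p'V^n$. It gives $q^*\Rightarrow_Rr\xrightarrow{a}q'$ with $p'\mathrel{E_{V^n}}q'$, which proves (M).

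We may therefore assume that $pV^n$ is divisible. Apply Claim B to $(r,s)=(q,p)$. Either $qV^n$ is divisible, or it is $\simeq_n$-equivalent to a state reached from $pV^n$ by a τ-path. In both cases it is divisible, say $qV^n\simeq_nxU$.

Claim A, applied to $xU\xrightarrow{a}x$, gives $q\Rightarrow_Rr\xrightarrow{a}q'$ with $q'V^n\simeq_nx$. By Lemma 9,

$$q'UV^n\ \simeq_{n+1}\ xU\ \simeq_{n+1}\ qV^n .$$

Thus $q'U\mathrel{R_1}q$. With (6) this gives $q'U\mathrel{R_1}p'U$, and (2) gives $q'\mathrel{R}p'$. So (M) holds in every case. ∎

## 5. Optimality

Write $x\doteq y$ if $x$ and $y$ are strongly bisimilar after a τ-loop is added at every deadlock state. This equivalence is exact on the modified LTS, and hence fully consistent on the original. So ${\doteq}\subseteq{\approx}$. We have $0\doteq\Delta$. Also, two states are ≐-related if, for each label, they have the same successors up to ≐.

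### Proof of Theorem 3(1)

All silent states are ≈-equivalent, so a silent test fails on the pair $(0,\Delta)$. This settles $\Sigma=\emptyset$. A non-silent one-state test $t$ fails on $(0,t)$, because $tt$ is strongly bisimilar to $t$.

By Theorem 1, it remains to exclude a non-silent two-state test $t$ when $\Sigma=\{a\}$.

Suppose first that neither state is silent. Let Ω be a single state with an $a$-loop and a τ-loop. Every state reachable from $\Delta t$ or $\Omega t$ has a τ-loop and can reach an $a$-step by τ-steps. Putting all these states in one class gives an exact equivalence. Hence $\Delta t\approx\Omega t$, although $\Delta\not\simeq\Omega$.

Otherwise the second state $z$ is silent, so it is 0 or Δ. Let $\bar z$ be the other of these two processes. Let $P$ and $Q$ be new states with the same self-loops as $t$. For each transition $t\xrightarrow{c}z$, add

$$P\xrightarrow{c}z,\qquad P\xrightarrow{c}\bar z,\qquad Q\xrightarrow{c}\bar z .$$

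Then $P\not\simeq Q$, because $Q$ reaches no state ≃-equivalent to $z$.

The states $Pz$, $Qz$ and $zt$ have the same self-loops. Their other transitions carry the same labels and lead to copies of 0 or Δ. So $Pz\doteq Qz\doteq zt$.

The states $Pt$ and $Qt$ also have the same self-loops. For each label $c$ as above, their other successors are $\{zt,\bar zt,Pz\}$ and $\{\bar zt,Qz\}$ respectively. These sets agree up to ≐, so $Pt\doteq Qt$. ∎

### Proof of Theorem 3(2)

Call a finite-state process *simple* if all its τ-transitions are self-loops and it has no other cycles. Simple processes are closed under merge, and on them ≃ is strong bisimilarity. The *depth* of a simple process is the largest number of visible steps on a path from it.

A pair $(P,Q)$ of simple processes *fools* a set $M$ of tests if

- $P\not\simeq Q$,
- the state $P$ has no τ-loop, and
- $Pw\doteq Qw$ for all $w\in M$.

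Let $T$ be a finite acyclic τ-free LTS. Identify its deadlock states with 0. List the others as $v_1,\dots,v_m$, so that every transition leads to a smaller index or to 0. If $m=0$, then $(0,\Delta)$ fools $T$.

Let $M(i,n,N)$ be the set of merges of at most $N$ factors from $v_1,\dots,v_i$ in which $v_i$ occurs at most $n$ times. This set is closed under transitions. We show that it can be fooled, for every $N$, by lexicographic induction on $(i,n)$.

The set $M(1,0,N)=\{0\}$ is fooled by $(0,\Delta)$. For $i>1$ we have $M(i,0,N)=M(i-1,N,N)$.

For the step from $n$ to $n+1$, let $(r,r')$ fool $M(i,n,N+1)$. Put $v=v_i$ and choose a transition $v\xrightarrow{c}v'$. Let $z=rv'$ and $z'=r'v'$. By Proposition 7, $z\not\simeq z'$.

Let $Q$ be a new state with the transitions of $rv$, except that every $c$-transition to a state ≃-equivalent to $z$ is redirected to $z'$. Let $P$ have the transitions of $Q$ together with $P\xrightarrow{c}z$. Both processes are simple, neither state has a τ-loop, and $P\not\simeq Q$.

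For $w\in M(i,n,N)$ we have $v'w\in M(i,n,N+1)$, and hence $zw\doteq z'w$. Induction on the depth of $w$ now gives

$$Pw\doteq Qw\doteq rvw\qquad\text{for }w\in M(i,n,N). \tag{7}$$

We extend $Pw\doteq Qw$ to $w\in M(i,n+1,N)$, again by induction on depth. A word not covered by (7) has the form $w=vu$ with $v'u\in M(i,n,N)$. Moves of $w$ are matched by the induction hypothesis. The only other move that needs an answer is $Pw\xrightarrow{c}zw$. By (7),

$$zw=(rv)(v'u)\doteq Q(v'u),$$

and $Qw\xrightarrow{c}Q(v'u)$. This completes the induction. Since $T\subseteq M(m,1,1)$, the first assertion follows.

For the second assertion, enumerate the nonempty finite acyclic τ-free LTSs as $T_1,T_2,\dots$, and let $(P_j,Q_j)$ fool $T_j$. Prefixing both members of a pair by $a$ preserves this property. So we may assume that the $P_j$ have pairwise different depths. Put

$$Y=\sum_i a.P_i,\qquad Y_j=a.Q_j+\sum_{i\ne j}a.P_i,\qquad q=\sum_ja.Y_j,\qquad p=q+a.Y .$$

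No successor of $Y_j$ is ≃-equivalent to $P_j$. Hence $Y\not\simeq Y_j$ for all $j$, and so $p\not\simeq q$. For $v\in T_j$, induction on the depth of $v$ gives first $Yv\doteq Y_jv$ and then $pv\doteq qv$. ∎

## 6. Linear time

The *trace* of a path is its sequence of visible actions. Let $C(s)$ be the set of traces of maximal paths from $s$, and $D(s)$ the set of finite traces of infinite paths from $s$.

Divergence-sensitive trace equivalence is equality of $C$. Trace equivalence with explicit divergence is equality of both $C$ and $D$, and it is a congruence for ‖ [5, §9]. By associativity, commutativity and the unit law, the coarsest congruence contained in the former is

$$s\sim t\iff C(su)=C(tu)\ \text{ for all processes }u\text{ over }\Sigma .$$

**Proof of Theorem 4.** Suppose Σ is infinite. Let $s\sim t$ and $\sigma\in D(s)$. Choose an action $b$ that does not occur in the finite word σ. Then $\sigma\in C(s\|b.0)=C(t\|b.0)$. On a maximal path of $t\|b.0$ with trace σ the test never moves, so the path is infinite. Thus $\sigma\in D(t)$. By symmetry $D(s)=D(t)$. This is the argument of [5], with $b$ chosen after σ.

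If $\Sigma=\emptyset$, then $0\sim\Delta$ although $D(0)\ne D(\Delta)$.

Now let $\Sigma=\{a_1,\dots,a_k\}$ with $k\ge1$, and put $\sigma=a_1\cdots a_k$. Let $s$ be a single state with a loop for every action, including τ. Let $t$ be the root of the tree $\Sigma^*$, with the following transitions:

- $\rho\xrightarrow{b}\rho b$ for all $\rho\in\Sigma^*$ and $b\in\Sigma$;
- a τ-loop at every node other than σ;
- one extra transition $a_1\cdots a_{k-1}\xrightarrow{a_k}0$.

Then $D(s)=\Sigma^*$ and $D(t)=\Sigma^*\setminus\{\sigma\}$.

Let $u$ be any process over Σ. The set $C(su)$ contains all finite and infinite words, and $C(tu)$ contains all of them except possibly σ. We show that it also contains σ.

If $u$ is silent, run $t$ to 0 along σ and then follow a maximal path of $u$. Otherwise $u$ has a finite path whose trace is a single letter $a_i$. Interleave it with an infinite path of $t$ whose trace is σ with $a_i$ deleted. In both cases we obtain a maximal path with trace σ.

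Hence $s\sim t$, although $D(s)\neq D(t)$. ∎

Identifying all tree nodes that are not prefixes of σ makes this counterexample finite-state.
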